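\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Symmetries that survive perturbation]{Symmetries that survive perturbation: trivial centralizer is not prevalent}
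\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the measure-theoretic form of Smale's centralizer question has a negative answer in the $C^\infty$ category, on every closed manifold of dimension at least two. Given any compact family of small smooth perturbations, we construct a smooth diffeomorphism whose centralizer is uncountable after each perturbation in the family. Hence the diffeomorphisms with trivial centralizer are not prevalent, and there is a smooth diffeomorphism whose centralizer stays uncountable along every analytic unfolding.
\end{abstract}

\maketitle

\section{Introduction}

A symmetry of a dynamical system is a change of coordinates that leaves it unchanged. One expects a random perturbation to destroy all symmetries except the obvious ones.

Let $M$ be a closed connected manifold of dimension $d$, and let $1\le r\le\infty$. The \emph{centralizer} of $f\in\Diff^r(M)$ is
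\[
\cZ^r(f):=\{g\in\Diff^r(M): g\circ f=f\circ g\}.
\]
It is \emph{trivial} when it consists of the iterates of $f$.

\begin{question}[Smale, see \cite{Sm,BCW}]\label{q.smale}
Are the diffeomorphisms with trivial centralizer dense, or even residual, in $\Diff^r(M)$?
\end{question}

On the circle, Kopell \cite{Ko} found an open and dense set of such maps for $r\ge2$. In higher dimension, Palis--Yoccoz \cite{PY} and Burslem \cite{Bu} obtained positive answers under hyperbolicity and partial hyperbolicity assumptions. For $r=1$, Bonatti--Crovisier--Wilkinson \cite{BCW} gave a positive answer on every manifold. Versions for $C^1$ flows are due to Leguil--Obata--Santiago \cite{LOS} and to Obata \cite{Ob}, whose paper is our starting point.

In the other direction, Bonatti--Crovisier--Vago--Wilkinson \cite{BCVW} showed that uncountable centralizers are dense in some $C^1$-open set. Their result does not assert that these symmetries persist under perturbation.

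Besides residuality, the standard notion of a typical property in infinite dimension is \emph{prevalence} \cite{Ch,HSY}, which we recall in section \ref{sec.prelim}. A property is prevalent if there is a way to choose a random perturbation such that, from any starting point, the property holds almost surely.

\begin{question}\label{q.prev}
Is trivial centralizer prevalent in $\Diff^\infty(M)$?
\end{question}

We answer this question through the following theorem.

\begin{maintheorem}\label{thm.A}
Let $d\ge2$ and let $\mathcal V$ be a neighborhood of the identity in $\Diff^\infty(M)$. There is a neighborhood $\cN$ of the identity with the following property. For every compact set $\cK\subset\cN$ there exists $f\in\mathcal V$ such that, for \emph{every} $h\in\cK$, the group $\cZ^\infty(h\circ f)$ is non-discrete and uncountable.
\end{maintheorem}

The perturbations $h$ need not preserve any volume, submanifold or other structure, and $\cK$ may be infinite dimensional.

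\begin{maincorollary}\label{cor.A}
If $d\ge2$, the diffeomorphisms with uncountable centralizer do not form a shy subset of $\Diff^\infty(M)$. In particular, the answer to Question \ref{q.prev} is negative.
\end{maincorollary}

\begin{maincorollary}\label{cor.B}
Let $M$ be real-analytic, with $d\geq 2$. There is $f\in\Diff^\infty(M)$ with the following property. For every real-analytic family $(h_t)$ of diffeomorphisms, with finitely many parameters and $h_0=\id$, the group $\cZ^\infty(h_t\circ f)$ is uncountable for all small $t$.
\end{maincorollary}

If $f$ and its symmetries are only required to have finite regularity, no compactness is needed.

\begin{maintheorem}\label{thm.B}
Let $d\ge2$ and $1\le r<\infty$. There are $f\in\Diff^r(M)$ and a neighborhood $\cN$ of the identity in $\Diff^\infty(M)$ such that $\cZ^r(h\circ f)$ is uncountable for every $h\in\cN$.
\end{maintheorem}

The proofs in \cite{BCW,Ob} first show that a symmetry is locally an iterate, or a shift along the flow, on a dense open set. They then bound the number of iterates, or the time. Our examples make the second step fail persistently.

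Suppose that $F$ is close to the identity and commutes with a deck transformation $b$, and that we want a symmetry which passes from $\id$ to $F$ across a band. Suppose also that $G=b^{-1}F^t$ and $G'=b^{-1}F^{t+1}$ are extremely close to the identity on two thin sub-bands. Since $G^{-1}G'=F$, it suffices to pass from $\id$ to $G^{-1}$ across the first sub-band, and from $G^{-1}$ to $F$ across the second. After rescaling, these are two problems of the original kind. To repeat this forever, we need sub-bands on which the perturbation has almost no effect.

These come from the next proposition. Write points of $\R^d$ as $(x,y,z)\in\R\times\R\times\R^{d-2}$ and put $T(x,y,z)=(x+1,y,z)$. We call an object \emph{periodic} if it is invariant under integer translations of $z$. Let $p=(\mu,X)$ range over the pairs of polynomial maps $\R^d\to\R^d$ of degree less than $s$. The map $\mu$ will perturb the deck transformation and $X$ will perturb the vector field.

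\begin{proposition}\label{prop.main}
Given integers $m,s\ge2$, there are $\Theta>0$ and a smooth periodic vector field $W_0$, supported in $(-2,2)^2\times\R^{d-2}$, with the following properties.
\begin{enumerate}
\item $W_0=0$ near $\{x=j\}$ for $j\in\Z\setminus\{0\}$, and $W_0=\partial_x$ near $\{x=0,\ |y|\le 3/2\}$.
\item The field $V=\sum_j(T^j)^*W_0$ is parallel to $\partial_x$ for $|y|\ge4/3$, and $\exp(\Theta V)=T$ on $\{|y|\le3/2\}$.
\item For $i\in\{-1,0,1\}$, the map
\[
\Psi_p=(T+\mu)^{-1}\circ\exp\Big(\Theta\Big(X+\sum_j\big((T+\mu)^j\big)^*W_0\Big)\Big)
\]
moves the point $(0,i+v,z)$ by $O\big((|p|+|v|)^m\big)$, locally uniformly in $z$.
\end{enumerate}
\end{proposition}

Expressions involving $p$ are always considered on a bounded set, for small $p$.

Several ideas come from earlier work. Cancelling an unknown error to high order by a suitable choice of path is the principle of composite pulses in quantum control \cite{BHC,KLV}. The renormalization is of the type used by Yoccoz \cite{Yo}. Prescribing a return map by a local insertion appears in \cite{BCVW} and in Berger--Gourmelon--Helfter \cite{BGH}, who also use Lie brackets to determine which maps can be realized. The algebraic inversion of an underdetermined operator follows Gromov \cite{Gr}. The production of symmetries from iterates close to the identity goes back to Anosov--Katok \cite{AK}.

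Since $f$ depends on $\cK$, Theorem \ref{thm.A} does not decide Question \ref{q.smale} for $r=\infty$.

Section \ref{sec.prelim} collects definitions and standard estimates. We prove Proposition \ref{prop.main} in section \ref{sec.prop}, and the theorems and corollaries in section \ref{sec.thm}. Section \ref{sec.remark} comments on flows.

\section{Preliminaries}\label{sec.prelim}

\subsection{Prevalence}
The group $\Diff^\infty(M)$ is Polish. A subset is \emph{shy} if it lies in a universally measurable set $A$ for which some Borel probability measure $\nu$ satisfies $\nu(g_1Ag_2)=0$ for all $g_1,g_2$. The complement of a shy set is \emph{prevalent}.

\subsection{Insertions}
We write $\|\cdot\|_r$ for the $C^r$ norm and $B_a=[-a,a]^2\times\R^{d-2}$. Partially defined maps are said to commute if they do so wherever both compositions are defined.

Let $b:B_{20}\to\R^d$ be $C^1$-close to $T$. Let $\theta$ be a diffeomorphism $C^1$-close to the identity and supported in the interior of $B_2$. For $|j|\le14$ put $\theta^{(j)}=b^{-j}\theta b^j$, extended by the identity, and define
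\[
\Phi_b[\theta]=\theta^{(14)}\circ\dots\circ\theta^{(-14)}.
\]
This map commutes with $b$ on $B_{10}$. Looking at the supports of the factors, we get
\begin{equation}\label{eq.insert}
\Phi_b[\theta]=b^{-10}(b\theta)^{10}\qquad\text{on }B_{10}\cap\{-7\le x\le-5/2\}.
\end{equation}

\subsection{Standard estimates}
On a box we have $\|u\|_r\le C_r(\|u\|_0+\|D^ru\|_0)$. If finitely many maps are $C^1$-close to translations, the $C^r$ distance from a product of these maps and their inverses to the corresponding translation is bounded linearly by the $C^r$ distances of the factors. Constants may depend on the number of factors.

We also use two estimates for $|j|=O(N)$ iterates of a map $F$. They hold as long as the orbits remain in the domain.
\begin{itemize}
\item[(E1)] If $V$ is bounded with all its derivatives and $\|F-\id-V/N\|_r=O(N^{-2})$, then $\|F^j-\exp(jV/N)\|_r=O(N^{-1})$. The same holds with finitely many parameters.
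\item[(E2)] If $\|F-\id\|_1=O(N^{-1})$, then $\|F^j-\id\|_r\le C_r(1+N\|F-\id\|_r)$.
\end{itemize}
The first is the convergence of Euler's scheme. The second follows from the chain rule, interpolation and Gronwall's lemma.

Finally, we need the surjective Nash--Moser theorem.

\begin{theorem}[{\cite[Part III, Theorem 1.1.3]{Ha}}]\label{thm.NM}
If the derivative of a smooth tame map between tame Fr\'echet spaces has a smooth tame family of right inverses, then near each point the map has a smooth local right inverse.
\end{theorem}

Nonlinear differential operators between vector bundles over a closed manifold are smooth tame maps between tame spaces \cite[Part II]{Ha}. When $d=2$ the variable $z$ is absent, and the usual implicit function theorem suffices below.

\section{Proof of Proposition \ref{prop.main}}\label{sec.prop}

The orbits of our field will spend almost all their time in small patches, where the perturbation acts in a controlled way. We first show that a sequence of such visits can approximate any desired effect. We then make the cancellation exact.

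\subsection{The perturbation in one cell}
Let $D=(0,1)\times(-\frac13,\frac13)\times\R^{d-2}$. Choose $\chi_0(x)$ supported in $(-\frac34,\frac34)$ with $\sum_j\chi_0(x+j)=1$. Choose $\omega(y)$ supported in $(-2,2)$ and equal to $1$ on $[-\frac85,\frac85]$.

Take a periodic field supported in $D\cap\{x<\frac14\}$ that coincides, on various small balls, with $0$, with each coordinate field, and with a radial field. Let $w$ be the sum of its translates by $(0,i,0)$, for $i=-1,0,1$. Set
\[
W'=\chi_0\,\omega\,\partial_x+w-T_*w,\qquad Y_p=X+\sum_j\big((T+\mu)^j\big)^*W'-\partial_x .
\]
For $p=0$, the field $Y_p$ vanishes on $\{|y|\le\frac85\}$.

We look for $W_0=W'+U$, with $U$ periodic and supported in $(0,1)\times(-2,2)\times\R^{d-2}$. Near $\overline D$, the perturbed field in item (3) is then $\partial_x+U+Y_p$. Translation by $(0,\pm1,0)$ only changes the parameter $p$ linearly, so it suffices to work in $D$.

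On $D\cap\{x<\frac14\}$, the linear part of $Y_p$ in $p$ is $X-Dw\cdot\mu+D\mu\cdot w$. If it vanishes, our choice of $w$ gives successively $X=0$, $D\mu=0$ and $\mu=0$. Taking a basis of the span of the Taylor coefficients of $Y_p$, we can therefore write
\begin{equation}\label{eq.Y}
Y_p=\sum_{k=1}^P f_k(p)\,Y^k+O(|p|^m)\quad\text{on }D.
\end{equation}
Here the fields $Y^k$ are linearly independent over $\R$, the polynomials $f_k$ vanish at $0$, and the differentials $df_k(0)$ span all linear forms in $p$.

We use model coordinates $(u,v,z)$. The $u$-component of a vector $Y$ is denoted by $Y^u$, and its $(v,z)$-component by $Y^\perp$.

\begin{lemma}\label{lem.patch}
There are $\delta\in(0,\frac14)$ and finitely many orientation-preserving affine maps $e_j$ with the following properties. The \emph{patches} $e_j([-2\delta,2\delta]^d)$ lie in $D$ and embed disjointly in $D/\Z^{d-2}$. If $\beta\ge0$ is supported in $(-\delta,\delta)$ and $\int\beta=1$, then for every $(v,z)\in[-\delta,\delta]^{d-1}$ the vectors
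\[
\overline Y_j(v,z)=\Big(\int\beta(u)\,(e_j^*Y^k)^\perp(u,v,z)\,du\Big)_{k\le P}
\]
positively span $(\R^{d-1})^P$.
\end{lemma}

\begin{proof}
Consider the vectors $((AY^k(q))^\perp)_k$, for $q\in D$ and $\det A>0$. A linear form $(\lambda_k)$ vanishing on all of them satisfies $\sum_k\lambda_k\otimes Y^k(q)=0$ for all $q$, so it is zero. This set of vectors is also symmetric, since one of the matrices $\mathrm{diag}(\pm1,-I)$ has positive determinant. Hence finitely many of them positively span.

Positive spanning is an open condition. We may thus take the points $q$ distinct modulo $\Z^{d-2}$, use the affine maps with value $q$ at $0$ and linear part $A^{-1}$, and take $\delta$ small.
\end{proof}

We fix such a smooth function $\beta$.

\subsection{Letters and words}
Let $\mathfrak m$ be the ideal of smooth functions of $(p,v,z)$ that vanish at $(p,v)=0$. A \emph{jet} is a class modulo $\mathfrak m^m$, that is, a polynomial in $(p,v)$ of degree less than $m$ with coefficients smooth in $z$.

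The group $\Z^{d-2}$ acts by translating $z$ and the polynomials $p$ simultaneously. All our jets are equivariant, so they are sections of a finite rank vector bundle over $\T^{d-2}$. We give them the $C^\infty$ topology. An object supported in a small $z$-cube is always extended by equivariance.

Let $G$ be the group of jets of maps
\[
(a,v,z)\mapsto(a+A,\ v+C,\ z+Z),
\]
where $A,C,Z$ are jets, $C,Z\in\mathfrak m$, and $\partial_vC>-1$ at $(p,v)=0$. The variable $a$ records time. Let $G_0$ be the subgroup where $A\in\mathfrak m$, and let $\mathfrak g_0$ be its Lie algebra. Let $G'$ be the subgroup where $C$ and $Z$ vanish for $p=0$. It is nilpotent and is the exponential of its Lie algebra. If $A(0,0,z)$ is constant, we \emph{normalize} an element of $G$ by subtracting this constant, which gives an element of $G_0$.

The passage of $\partial_x+U+Y_p$ from $\{x=0\}$ to $\{x=1\}$, together with its duration, will define an element of $G$. Let $g_*\in G_0\cap G'$ record the signed time and the arrival point of the orbit of $\partial_x+Y_p$ from $(T+\mu)(0,v,z)$ to $\{x=1\}$. This element does not depend on $U$. Item (3) says exactly that the passage has constant unperturbed duration $\Theta$ at $v=0$, and that its normalization is $g_*$.

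Let $\rho>0$ be a function and let $\zeta$ be a field tangent to the planes $\{u=\mathrm{const}\}$. The orbits of $\rho^{-1}(\partial_u+\zeta)+Y$ satisfy
\begin{equation}\label{eq.ode}
\frac{da}{du}=\frac{\rho}{1+\rho Y^u},\qquad \frac{d(v,z)}{du}=\frac{\zeta+\rho Y^\perp}{1+\rho Y^u}.
\end{equation}
These equations still make sense when $\rho$ vanishes, which corresponds to infinite speed.

\begin{definition}
A \emph{letter} consists of a patch $e_j$, a point $z_0$, and germs $\rho,\zeta$ along $\{v=0\}$ that are independent of $p$. We require that they be supported in $\{|u|<\delta,\ |z-z_0|_\infty<\delta\}$, and that $\rho\ge0$ and $\zeta=0$ on $\{v=0\}$.

Its \emph{effect} is the element of $G$ obtained by solving \eqref{eq.ode} from $u=-\delta$ to $u=\delta$, where $Y$ is the pull-back of $Y_p$ by $e_j(u,v,z-z_0)$. A \emph{word} is a finite sequence of letters, and its effect is the product of their effects.
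\end{definition}

Let $\Gamma\subset G_0$ be the group generated by $G_0\cap G'$ and the elements $\exp\zeta$. Here $\zeta$ is any field in $(v,z)$ that is independent of $p$, vanishes on $\{v=0\}$, and is supported in an open $z$-cube of side $2\delta$.

\begin{lemma}\label{lem.dense}
Every element of $\Gamma$ is a limit of normalized effects of words for which $A(0,0,z)$ is constant.
\end{lemma}

\begin{proof}
Let $S$ be the closed semigroup generated by the effects and by all constant translations of $a$. The letters with $\rho=0$ give the elements $\exp(\pm\zeta)$. We show that $S\supset G'$.

The letter with $\zeta=0$ and $\rho=\lambda\beta(u)\tau(v,z)$ has effect
\[
\exp\Big(\lambda\tau\Big(\partial_a+\sum_kf_k\,\overline Y_{j,k}\Big)+O(\lambda^2)\Big)\in G',
\]
where $\overline Y_{j,k}$ is evaluated at $(v,z-z_0)$. By Trotter's formula, $S$ contains the exponential of every field
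\[
\sum_j\tau_j\Big(\partial_a+\sum_kf_k\overline Y_{j,k}\Big),\qquad \tau_j\ge0\text{ on }\{v=0\},
\]
and of every sum of such fields. Trotter's formula and the commutator formula converge in $C^\infty$ here, because the Campbell--Hausdorff series in $G'$ is finite.

By Lemma \ref{lem.patch}, there are smooth $\nu_j>0$ with $\sum\nu_j=1$ and $\sum\nu_j\overline Y_j=0$. With a partition of unity, these give $\tau\partial_a$ for every periodic $\tau$ that is nonnegative on $\{v=0\}$. After subtracting constants, we get $\tau\partial_a$ for every periodic $\tau(v,z)$.

Now let $\xi_1,\dots,\xi_P$ be fields in $(v,z)$ supported in the cube. Solve $\sum\tau_j\overline Y_j=(\xi_k)_k$, and make the $\tau_j$ nonnegative by adding $\nu_j$ times a large bump function. After removing the $\partial_a$ term, we obtain $\sum_kf_k\xi_k$.

All these fields occur with both signs, so $S$ contains the exponential of the Lie algebra they generate. For $\partial_*\in\{\partial_a,\partial_v,\partial_{z_l}\}$ we have
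\[
[f_k\partial_v,\ Q(p)v^{j+1}\varphi(z)\partial_*]=(j+1)f_kQ(p)v^j\varphi(z)\partial_* .
\]
The products of the $f_k$ span the polynomials in $p$ without constant term, modulo degree $m$. Hence the generated algebra is the Lie algebra of $G'$, and $S\supset\Gamma$.

Finally, suppose that a word approximates an element of $\Gamma$ up to a constant translation of $a$. Then $A(0,0,z)$ is a constant plus a $C^\infty$-small function. We make it constant by appending letters with small $\rho\ge0$, using a fixed partition of unity.
\end{proof}

\subsection{Exact cancellation}
Let $\chi(z)$ be a cut-off function in a cube of side $2\delta$. Let $c=(c_{j,*})$, for $1\le j<m$, be a family of smooth functions on $\T^{d-2}$. The \emph{control letter} with these data uses the patch $e_1$ and
\[
\rho=\beta\chi\sum_jc_{j,a}v^j,\qquad \zeta=\beta\chi\sum_{j,\,*\ne a}c_{j,*}v^j\partial_*.
\]
Its effect $K(c)$ lies in $G_0$, and $K(0)=\id$. We consider the equation
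\begin{equation}\label{eq.F}
\cF(c,\gamma):=\gamma_LK_L(c^L)\cdots\gamma_1K_1(c^1)\gamma_0=g_*,\qquad\gamma_l\in G_0 .
\end{equation}
We also allow $Y$ to depend smoothly on finitely many real parameters, and a constant to be added to $\rho$, the effect being then normalized. We denote these parameters by $\lambda$. The map $\cF$ is a nonlinear differential operator in $z$.

Let $\mathcal O$ be the space of operators $C^\infty(\T^{d-2})\to\mathfrak g_0$ of the form
\[
\varphi\mapsto\sum_{\pi,\alpha,*}\pi\;\partial_z^\alpha(b_{\pi,\alpha,*}\varphi)\,\partial_*,\qquad |\alpha|<\deg\pi<m,
\]
where $\pi$ runs over the monomials in $(p,v)$. The coefficients $(b_{\pi,\alpha,*}(z))$ form a section of a finite rank bundle $E$ over $\T^{d-2}$.

The space $\mathcal O$ is invariant under $\Ad(g)$ for $g\in G$. Indeed, in the Taylor expansion of $\varphi(z+Z)$, each new derivative comes with a factor in $\mathfrak m$. Varying one scalar control by $\varphi$ changes the right side of \eqref{eq.ode} by $\varphi$ times an element of $\mathfrak g_0$. By variation of constants, the derivative $d\cF\cdot\cF^{-1}$ with respect to each scalar control therefore belongs to $\mathcal O$.

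We call a solution of \eqref{eq.F} \emph{regular} if the coefficient sections of these finitely many operators span $E$ at every point.

\begin{lemma}\label{lem.persist}
At a regular solution, the derivative of $\cF$ in $c$ has a continuous linear right inverse. If $\gamma$ and $\lambda$ are changed slightly, there is a nearby regular solution.
\end{lemma}

\begin{proof}
The derivative has the form $\dot c\mapsto\sum_\alpha\partial_z^\alpha(B_\alpha\dot c)$, where $(B_\alpha)_\alpha$ is a bundle map onto $E$. Given $\xi\in\mathfrak g_0$, solve $B_0\dot c=\xi$ and $B_\alpha\dot c=0$ for $\alpha\ne0$, pointwise and with minimal norm.

This right inverse is defined on a neighborhood of the given solution, and its coefficients are smooth functions of finitely many derivatives of $(c,\gamma)$ and of $\lambda$. It is therefore smooth and tame. Apply Theorem \ref{thm.NM} to $(c,\gamma,\lambda)\mapsto(\cF,\gamma,\lambda)$.
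\end{proof}

\begin{lemma}\label{lem.regular}
There are cut-offs $\chi_1,\dots,\chi_L$ and elements $\gamma_0,\dots,\gamma_L\in\Gamma$ for which $c=0$ is a regular solution.
\end{lemma}

\begin{proof}
Fix $z_0$ and take $\chi=1$ near $z_0$. Near $z_0$, the derivatives of $K$ at $c=0$ are the operators
\[
\varphi\mapsto v^j\varphi\,\partial_*\quad(*\ne a),\qquad \varphi\mapsto v^j\varphi\Big(\partial_a+\sum_kf_k\overline Y_{1,k}\Big).
\]
Let $E'\subset E_{z_0}$ be spanned by the coefficients at $z_0$ of their images under $\Ad(\Gamma)$. Since $E'$ is closed, it also contains the coefficients of their iterated brackets with $p^\alpha\partial_v$ (for $\alpha\ne0$), $p_i\partial_{z_l}$ and $v\partial_{z_l}$.

Consider first $*\ne a$. Brackets with $p^\alpha\partial_v$ give $\pi\varphi\,\partial_*$ for every monomial $\pi$ of positive degree. If $\pi'$ is $p_i$ or $v$, then
\[
[\pi'\partial_{z_l},\ \pi\,\partial^\alpha\varphi\,\partial_*]=\pi'\pi\,\partial_{z_l}\partial^\alpha\varphi\,\partial_*-(\partial_*\pi')\,\pi\,\partial^\alpha\varphi\,\partial_{z_l}.
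\]
By induction on $|\alpha|$, we obtain all operators $\pi\,\partial^\alpha\varphi\,\partial_*$ with $|\alpha|<\deg\pi$. The same brackets give those with $*=a$, modulo the components already obtained. Thus $E'=E_{z_0}$.

By compactness of $\T^{d-2}$, there are finitely many pairs $(\chi_l,g_l)$, with $g_l\in\Gamma$, such that the operators $\Ad(g_l)\,dK_l(0)$ span $E$ everywhere. Choose the $\gamma_l$ so that $\gamma_L\cdots\gamma_l=g_l$ for $l\ge1$, and $\gamma_L\cdots\gamma_0=g_*$.
\end{proof}

\subsection{Construction of the field}
Start with the solution given by Lemma \ref{lem.regular}. Using Lemma \ref{lem.dense}, replace each $\gamma_l$ by a word. In each letter, replace $e_j$ by $e_j(u,v+\varepsilon,z)$, where the numbers $\varepsilon$ are small and distinct for distinct letters. By Lemma \ref{lem.persist}, we still have a regular solution.

For small $\delta'$, the images of $[-\delta,\delta]\times[-\delta',\delta']\times[-\delta,\delta]^{d-2}$ by these affine maps are now disjoint in $D/\Z^{d-2}$. Assign disjoint closed intervals $I\subset(0,1)$ to the letters, in order. By the disc theorem, there is a periodic diffeomorphism $H$, supported in $D$, that sends each box
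\[
I\times[-\delta',\delta']\times(z_0+[-\delta,\delta]^{d-2})
\]
onto the corresponding image by the natural affine map. To obtain the prescribed lifts, move the boxes in $D/\Z^{d-2}$ along projections of paths in $D$ that join them to their targets.

Transport the data $\rho,\zeta$ of each letter to its box, multiplying both by $2\delta/|I|$. With $Y=H^*Y_p$, the normalized solution of \eqref{eq.ode} from $u=0$ to $u=1$ is $g_*$.

Next we make the speed finite. Add to $\rho$ a function of $u$ with values in $[\eta,1]$, equal to $1$ near $0$ and $1$, and equal to $\eta$ on $[\eta,1-\eta]$. For small $\eta$, this is a small change of $\gamma$ and $\lambda$. A second application of Lemma \ref{lem.persist} gives a regular solution with $\rho>0$ on $\{v=0\}$. Let $\Theta$ be its unperturbed duration on $\{v=0\}$, which is constant.

It remains to extend the germs so that item (2) holds. Changes of $\rho$ and $\zeta$ of order $v^m$ do not affect any of the jets above.

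Let $P_u$ be the holonomy of $\partial_u+\zeta$ from $0$ to $u$. It fixes $\{v=0\}$ pointwise, and $P_1=\id+O(v^m)$. Subtract from $P_u$ the map $P_1-\id$ multiplied by a function of $u$ that goes from $0$ to $1$ and is constant near the endpoints. This makes $P_1=\id$. Then replace $P_u$ by $\id+\chi_1(v)(P_u-\id)$, where $\chi_1$ is a cut-off equal to $1$ near $0$, with small support and with $|v\chi_1'(v)|$ small. The derivatives of these maps are close to triangular matrices with positive diagonal, so the maps are diffeomorphisms. We have thus extended $\zeta$ so that its total holonomy is the identity.

Extend $\rho$ to a positive periodic function equal to $1$ near $\partial D$. Put the field $H_*(\rho^{-1}(\partial_u+\zeta))$ in $D$, its translates in $D\pm(0,1,0)$, and $\partial_x$ in the rest of $\{0\le x\le1\}$. Each orbit joins a point $q\in\{x=0\}$ to $T(q)$ in some time $\tau(q)$. Along the three hypersurfaces $\{v=0\}$ we have $\tau=\Theta+O(v^m)$.

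Choose $\vartheta(x)\in[0,1]$ vanishing near $0$ and $1$, with $1-\vartheta$ supported so close to the endpoints that the field is $\partial_x$ there. Let $\tau_0=\int_0^1(1-\vartheta)$. On the orbit of $q$, divide the field by
\[
1-\vartheta+\vartheta\,\frac{\Theta-\tau_0}{\tau(q)-\tau_0}.
\]
This factor is positive and equals $1+O(v^m)$. All orbits of the resulting field $V'$ cross the cell in time $\Theta$. Taking $U=\omega\,(V'-\partial_x)$ proves Proposition \ref{prop.main}. \qed

\subsection{A discrete version}
For a large integer $N$ and $i\in\{-1,0,1\}$, put $t_i=\lfloor\Theta N\rfloor+i$.

\begin{lemma}\label{lem.discrete}
There are periodic fields $W_N=W_0+O(1/N)$, in every $C^r$ norm, with the following properties. They equal $W_0$ outside a fixed closed periodic subset of $(0,1)\times(-\frac43,\frac43)\times\R^{d-2}$. If
\[
F_p=(\id+X/N)\circ\Phi_{T+\mu}[\exp(W_N/N)],
\]
then, for $|z|_\infty\le1$ and small $(p,v)$, the map $(T+\mu)^{-1}F_p^{t_i}$ moves $(0,i+v,z)$ by at most $C(|p|+|v|+1/N)^m$.
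\end{lemma}

\begin{proof}
Let $J(W)$ be the triple of jets of the displacements in item (3), computed with $W$ in place of $W_0$. Then $J(W_0)=0$.

We claim that $dJ(W_0)$ has a continuous linear right inverse $\mathcal R$, whose values have fixed support as in the statement. The displacement and the passage through the cell determine each other by a fixed smooth change of variables. So by Lemma \ref{lem.persist}, variations of the controls produce all jets without constant term. The constant term is produced by a field $\beta_1(x)\xi(z)$, cut off in $y$, where $\beta_1$ is supported close to $x=0$. The three strips can be treated independently, and the claim follows.

Let $J_N(W)$ be the corresponding jets for the discrete maps. By (E1), $J_N-J=O(1/N)$ in every $C^r$ norm, uniformly for $W$ in a $C^\infty$-bounded set near $W_0$. Applying (E1) with a parameter to $W+\lambda\dot W$, we get the same estimate for derivatives in bounded directions $\dot W$.

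Suppose that $W=W_0+O(1/N)$ and $J_N(W)=O(N^{-j})$ in every norm, with $j\geq1$. Then Taylor's formula gives
\[
J_N\big(W-\mathcal RJ_N(W)\big)=O(N^{-j-1}).
\]
Starting from $W_0$, finitely many steps give $W_N$ with $J_N(W_N)=O(N^{-m})$. The derivatives of order $m$ in $(p,v)$ are uniformly bounded by (E1), and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm.A}}\label{sec.thm}

\subsection{Renormalization}
For an integer $k\ge1$ put
\[
\kappa=2k+6,\qquad m=m(k)=\kappa(\kappa+5)+2,\qquad s=s(k)=\kappa(m+1)+2 .
\]
Fix $\Theta$, $V$ and $W_N$ for these values of $m$ and $s$. Constants $C$ depend only on $k$, and constants $C_r$ only on $k$ and $r$. We always assume that $N$ exceeds a threshold $N(k)$.

\begin{definition}
A \emph{pair of order $k$ and scale $N$} consists of commuting smooth maps $b,R:B_{20}\to\R^d$ such that
\begin{gather}
\|b-T\|_0\le N^{-1},\qquad\|R-\id\|_0\le N^{-\kappa-3},\label{eq.low}\\
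\|D^sb\|_0,\ \|D^sR\|_0\le N^{-m-1}.\label{eq.high}
\end{gather}
\end{definition}

For such a pair, and for $i\in\{-1,0,1\}$, define
\begin{gather*}
\phi=\exp(W_N/N),\qquad F=R\circ\Phi_b[\phi],\qquad G_i=b^{-1}F^{t_i},\\
\psi_i(q)=(0,i,0)+q/N,\qquad b_i=\psi_i^{-1}F\psi_i,\qquad R_i=\psi_i^{-1}G_i\psi_i.
\end{gather*}
Note that $\phi$ and $\psi_i$ depend only on $k$ and $N$, and not on the pair.

By interpolation, $\|b-T\|_s\le C/N$ and $\|R-\id\|_s\le CN^{-\kappa-3}$. Hence
\begin{equation}\label{eq.euler}
\|F-\id-V/N\|_{k+1}\le CN^{-2}.
\end{equation}
On a fixed neighborhood of $\{x=0,\ |y|\le3/2\}$, item (1) of Proposition \ref{prop.main} gives
\begin{equation}\label{eq.site}
F(q)=R\big(q+(1/N,0,0)\big).
\end{equation}

\begin{lemma}\label{lem.renorm}
Each $(b_i,R_i)$ is a pair of order $k$ and scale $N^\kappa$. At this scale it also satisfies \eqref{eq.low} for order $k+1$. For every $r\ge2$,
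\begin{equation}\label{eq.smooth}
\|D^rb_i\|_0+\|D^rR_i\|_0\le C_rN^{1-r}E_r,\quad\text{where } E_r=1+N(\|D^rb\|_0+\|D^rR\|_0).
\end{equation}
\end{lemma}

\begin{proof}
Since $F$ commutes with $b$, the maps $b_i$ and $R_i$ commute. We have $\|F-\id\|_r\le C_rE_r/N$, so (E2) gives $\|G_i-\id\|_r\le C_rE_r$ near $\{x=0,\ y=i\}$. Rescaling gives \eqref{eq.smooth}. As $E_s\le3$ and $N^{2-s}=(N^\kappa)^{-m-1}$, we obtain \eqref{eq.high} at scale $N^\kappa$. By \eqref{eq.site}, $\|b_i-T\|_0\le N^{-\kappa-2}$.

It remains to estimate $R_i-\id$. After an integer translation of $z$, consider a point $q=(0,i+v,z)$ with $|z|_\infty\le1$ and $|v|\le21/N$. Let $\mu$ and $X$ be the Taylor polynomials at the origin, of degree less than $s$, of $b-T$ and $N(R-\id)$. Then $|p|\le C/N$.

The orbit segment of $q$ stays in a bounded region depending only on $k$. There, \eqref{eq.high} shows that $b$ and $F$ differ from $T+\mu$ and $F_p$ by at most $CN^{-m-1}$. The Lipschitz constant of $F$ is at most $1+C/N$, so after $t_i$ steps the accumulated error is at most $CN^{-m}$. Lemma \ref{lem.discrete} now gives
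\[
|G_i(q)-q|\le CN^{-m}.
\]

Since $G_i$ commutes with $F$, the same bound holds at the points $F^j(q)$, for $0\le j<m$. By \eqref{eq.site}, each line parallel to the $x$-axis with $|y-i|\le20/N$ contains $m$ such points, with abscissas $j/N+o(1/N)$. The map $G_i-\id$ is bounded in $C^m$. Lagrange interpolation on these lines therefore gives $|G_i-\id|\le CN^{-m}$ on $\psi_i(B_{20})$. Thus
\[
\|R_i-\id\|_0\le CN^{1-m}\le(N^\kappa)^{-\kappa-5},
\]
which is the bound required for order $k+1$.
\end{proof}

\subsection{Symmetries}
Let $(b,R)$ be a pair of order $k$ and scale $N$. A smooth diffeomorphism $\theta$ supported in the interior of $B_2$ is \emph{small} if $\|\theta-\id\|_{k+1}\le N^{-1/2}$. We then write $\widehat F=R\circ\Phi_b[\theta]$.

\begin{definition}
A \emph{symmetry of type $c\in\Z$} for $(b,R,\theta)$ is a smooth map $g$, defined on $Q=[-6,6]\times[-3,3]\times\R^{d-2}$, such that:
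\begin{itemize}
\item $g$ commutes with $b$ and with $\widehat F$;
\item $g=\id$ for $y\le-1.4$, and $g=\widehat F^c$ for $y\ge1.4$;
\item $\|g-\id\|_k\le N^{-1/2}$.
\end{itemize}
\end{definition}

The next lemma starts a finite construction. Its insertion depends on the pair, but will disappear in the limit.

\begin{lemma}\label{lem.leaf}
Every pair admits a small $\theta$ for which there are symmetries of all types $c$ with $|c|\le2$.
\end{lemma}

\begin{proof}
Let $\sigma=\id+\chi(x)(R^{-1}-\id)$, where $\chi=0$ for $x\le0$ and $\chi=1$ for $x\ge\frac12$. Since $R$ commutes with $b$, the map $\theta'=b^{-1}\sigma b\sigma^{-1}$ is the identity for $|x|\ge\frac32$. Put $\theta=\id+\omega(y)(\theta'-\id)$. Then $\|\theta-\id\|_{k+1}\le CN^{-\kappa-3}$.

For $-7\le x\le-\frac52$ and $|y|\le1$, formula \eqref{eq.insert} gives
\[
\Phi_b[\theta]=b^{-10}\sigma b^{10}\sigma^{-1}=R^{-1}.
\]
As $\widehat F$ commutes with $b$, it follows that $\widehat F=\id$ on $B_9\cap\{|y|\le\frac12\}$. Take $g=\id$ for $y\le0$ and $g=\widehat F^c$ for $y\ge0$.
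\end{proof}

\begin{lemma}\label{lem.glue}
Regard the three pairs $(b_i,R_i)$ as pairs of order $k$ and scale $N^\kappa$. Suppose that each is given a small $\theta_i$ and a symmetry $g_i$ of type $c_i$, with $|c_i|\le2$ and $\sum c_i=0$. Put
\[
\theta=\phi\circ\sigma,\qquad\sigma=\prod_i\psi_i\theta_i\psi_i^{-1}.
\]
Then $\theta$ is small, and $(b,R,\theta)$ has a symmetry $g$ of type $c_1-c_{-1}$. Moreover:
\begin{enumerate}
\item[(a)] for each $r$, the $C^r$ norms of $\theta-\id$ and $g-\id$ are bounded in terms of $k$, $N$, $r$ and $C^r$ bounds for $b,R,\theta_i,g_i$;
\item[(b)] if all $c_i=0$ and $g_{\pm1}=\id$, then
\[
(CN)^{-1}\|g_0-\id\|_0\le\|g-\id\|_0\le\tfrac12\|g_0-\id\|_0;
\]
\item[(c)] if $(c_{-1},c_0,c_1)=(1,-2,1)$, then $\|g-\id\|_0\ge1/(2N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|\sigma-\id\|_{k+1}\le N^{k-\kappa/2}=N^{-3}$, so $\theta$ is small. By item (1) of Proposition \ref{prop.main}, the support of $\sigma$ is disjoint from that of $b^{-j}\phi b^j$ for $j\ne0$. Therefore $\widehat F=F\circ\Phi_b[\sigma]$, and $\widehat F$ also satisfies \eqref{eq.euler}.

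Put $\widehat G_i=b^{-1}\widehat F^{t_i}$. By (E1) and item (2) of Proposition \ref{prop.main},
\begin{equation}\label{eq.G}
\|\widehat G_i^{\pm1}-\id\|_{k+1}\le C/N\qquad\text{on }\{|x|\le1,\ |y|\le1.47\}.
\end{equation}

\smallskip
\emph{Step 1: the renormalized maps.} We claim that on $\{-7\le x\le-\frac52,\ |y|\le4\}$,
\begin{equation}\label{eq.child}
\psi_i^{-1}\widehat F\psi_i=b_i,\qquad\psi_i^{-1}\widehat G_i\psi_i=R_i\circ\Phi_{b_i}[\theta_i].
\end{equation}
The first identity holds because this region lies to the left of the support of $\theta_i$.

For the second, let $q$ be in the image of the region by $\psi_i$. After ten steps, the orbit of $q$ has passed the support of $\sigma$. It then follows an orbit of $V$ across the cell, and at time $t_i$ it arrives within $o(1/N)$ of $b(q)$. This point is still to the left of $b(\operatorname{supp}\sigma)$, so no other insertion is met on the way. Hence
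\[
\widehat G_i(q)=G_i\,F^{-10}(F\sigma)^{10}(q),
\]
and \eqref{eq.insert} proves the claim.

\smallskip
\emph{Step 2: definition of $g$.} Let
\[
S=[-6/N,-3/N]\times[-1.45,1.45]\times\R^{d-2},\qquad S_i=S\cap\{|y-i|\le3/N\}.
\]
For $-1\le i\le2$, put $P_i=\prod_{j<i}\widehat G_j^{c_j}$. Then $P_{-1}=\id$. Since $\sum c_j=0$, we also have $P_2=\widehat F^{c_1-c_{-1}}$.

On $S_i$, set $g=P_i\circ\psi_ig_i\psi_i^{-1}$. On the four components of the rest of $S$, from bottom to top, set $g=P_{-1},P_0,P_1,P_2$. By \eqref{eq.child}, the formula on $S_i$ equals $P_i$ for $y-i\le-1.4/N$ and equals $P_{i+1}$ for $y-i\ge1.4/N$. So $g$ is smooth on $S$.

Near $\{x=0\}$, the map $\widehat F$ is a horizontal translation up to $O(N^{-3})$. Together with \eqref{eq.child}, this shows that $g$ commutes with $\widehat F$ on $S$. By \eqref{eq.G} and the bound on $g_i$, we have $\|g-\id\|_k\le C/N$ on $S$.

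In the flow coordinates $(t,y,z)\mapsto\exp(tV)(0,y,z)$, the map $\widehat F$ is the translation by $(1/N,0,0)$ up to $O(N^{-2})$. Hence every orbit in $\{|x|\le8,\ |y|\le1.43\}$ reaches $S$ in $O(N)$ forward or backward steps, and crosses it in one consecutive run. Extend $g$ to this region by $g=\widehat F^{-j}g\widehat F^j$.

By (E1), the extension satisfies $\|g-\id\|_k\le C/N$. It equals $\id$ for $y\le-1.4$ and $\widehat F^{c_1-c_{-1}}$ for $y\ge1.4$. We extend it to $Q$ by these two formulas.

\smallskip
\emph{Step 3: commutation with $b$.} Both $gb$ and $bg$ commute with $\widehat F$. So it suffices to compare them at points $q\in S$ with $|y|\le1.42$ and $-5.1/N\le x\le-3.9/N$. Since $b=\widehat F^{t_i}\widehat G_i^{-1}$, it is enough to check that $g$ commutes with $\widehat G_i^{-1}$ at $q$, for one value of $i$. We choose the value nearest to $y$.

If $|y-i|\le2/N$, this follows from \eqref{eq.child} and the properties of $g_i$. Otherwise, \eqref{eq.child} at height $i$ and the derivative bound in \eqref{eq.G} give
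\[
|\widehat G_i^{-1}(q)-q|\le N^{-3}+C|y-i|/N .
\]
Thus $q$ and $\widehat G_i^{-1}(q)$ lie on the same side of height $i$, at distance at least $1.9/N$ from it, and both have $x=O(1/N)$. Near both points, $g$ is therefore the same product $P_j$, which commutes with $\widehat G_i$.

\smallskip
\emph{Step 4: the additional properties.} Item (a) follows from the formulas.

In case (b), $g$ equals $\psi_0g_0\psi_0^{-1}$ on $S_0$ and the identity on the rest of $S$. The extension changes displacements by a bounded factor. As $g_0$ commutes with $b_0$, its maximal displacement is comparable to its maximal displacement on $\{-6\le x\le-3\}$. So $\|g-\id\|_0$ is comparable to $N^{-1}\|g_0-\id\|_0$, which gives (b).

In case (c), at the points of $S$ with $y=-3/N$ we have $g=\widehat G_{-1}=\widehat F^{-1}\widehat G_0$. This map moves them by $1/N+o(1/N)$.
\end{proof}

The constructions in Lemmas \ref{lem.leaf} and \ref{lem.glue} are equivariant under integer translations of $z$. They therefore respect the periods of the data, which are multiplied by $N$ at each renormalization.

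\subsection{End of the proof}
Embed $\T\times[-30,30]\times\T^{d-2}$ in a ball of $M$. Choose $k_0\ge1$ and an integer $N_0\ge N(k_0)$. Let $\cN$ be a neighborhood of the identity so small that each $h\in\cN$ lifts to a map $R$ on $B_{20}$ for which $(T,R)$ is a pair of order $k_0$ and scale $N_0$. Fix a compact set $\cK\subset\cN$.

Iterating Lemma \ref{lem.renorm}, we associate to each $h$ a ternary tree of pairs. At level $\ell$, all of them have the same order $k_\ell$ and the same scale $N_\ell$, with $N_{\ell+1}=N_\ell^{2k_\ell+6}$.

\begin{lemma}\label{lem.orders}
The orders can be chosen nondecreasing, tending to infinity, and independent of $h\in\cK$.
\end{lemma}

\begin{proof}
Suppose that we keep the order equal to $k$ from some level on, and let $r=s(k+1)$. Let $e_\ell$ be the supremum of $E_r$ over all $h\in\cK$ and all pairs of level $\ell$. It is finite, by compactness and \eqref{eq.smooth}. Moreover,
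\[
e_{\ell+1}\le1+C_rN_\ell^{\kappa+1-r}e_\ell .
\]
Since $r>\kappa+1$ and $N_\ell\to\infty$, we eventually have $e_\ell\le2$.

For large $\ell$, estimate \eqref{eq.smooth} then bounds the $r$-th derivatives at level $\ell+1$ by
\[
N_\ell^{2-r}\le N_{\ell+1}^{-m(k+1)-1},
\]
and also $N_{\ell+1}\ge N(k+1)$. By Lemma \ref{lem.renorm}, the pairs at that level have order $k+1$. We raise the order there and repeat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Fix $h\in\cK$ and a level $L$. At level $L$, take the insertions given by Lemma \ref{lem.leaf}. Going back to level $0$ by the formula of Lemma \ref{lem.glue}, we obtain a small insertion $\theta_{h,L}$. Let $\theta_L$ be the insertion obtained in the same way, starting with the identity at level $L$. It does not depend on $h$.

Both sequences are bounded in every $C^r$ norm. Indeed, at a fixed level with $k_\ell\ge r$ all insertions are small, and Lemma \ref{lem.glue}(a) is then applied a fixed number of times.

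The maps $\theta_{h,L}$ and $\theta_{L'}$, for $L'>L$, are obtained from $\theta_L$ by composing on the right with maps that move points by at most $(N_0\cdots N_{L-1})^{-1}$. The $\theta_L$ are uniformly Lipschitz. Hence both sequences converge in $C^\infty$ to one small insertion $\theta_\infty$, which is independent of $h$.

The maps $\Phi_T[\theta_{h,L}]$ and $\Phi_T[\theta_\infty]$ descend to diffeomorphisms $f_{h,L}$ and $f$ of $M$, supported in $\{|y|<2\}$, and $f_{h,L}\to f$. If $k_0$ and then $N_0$ were chosen large enough in terms of $\mathcal V$, then $f\in\mathcal V$.

For the truncation at level $L$, every pair of the tree has symmetries of all types $|c|\le2$. This follows from Lemma \ref{lem.leaf} and from Lemma \ref{lem.glue} with types $(0,-c,c)$.

Given $\ell<L$, consider the pair of level $\ell$ reached by always choosing $i=0$. Build a symmetry of type $0$ for it from the types $(1,-2,1)$. Carry this symmetry back to level $0$ as in Lemma \ref{lem.glue}(b). The result descends to $M$ and extends by the identity. It gives a diffeomorphism $g_{\ell,L}$ that commutes with $h\circ f_{h,L}$.

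As for the insertions, the $g_{\ell,L}$ are bounded in each $C^r$ norm, uniformly in $\ell$ and in large $L$. They are $C^1$-close to the identity. By items (b) and (c), there are numbers $\varepsilon_\ell>0$, independent of $L$, such that
\[
\varepsilon_\ell\le\|g_{\ell,L}-\id\|_0\le2^{-\ell}.
\]
Let $L\to\infty$ along a subsequence. We obtain $g_\ell\in\cZ^\infty(h\circ f)$ with $g_\ell\ne\id$. The sequence $(g_\ell)$ is bounded in every $C^r$ norm and tends uniformly to the identity, so it tends to the identity in $C^\infty$.

Thus $\cZ^\infty(h\circ f)$ is a closed non-discrete subgroup of a Polish group. It has no isolated point, so it is uncountable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Compactness was used only in Lemma \ref{lem.orders}. Take $k_\ell=r+1$ at all levels. For every $h\in\cN$, the insertions and symmetries above are bounded in $C^{r+1}$. The same argument then applies, with all limits taken in $C^r$.
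\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.A}]
Let $A$ be a universally measurable set containing the diffeomorphisms with uncountable centralizer, and let $\nu$ be a Borel probability measure. Choose a compact set $\cK_0$ of positive measure and a point $h_0$ in the support of $\nu|_{\cK_0}$.

Let $\cN'\subset\cN$ be a closed neighborhood of the identity, and put $\cK=\cK_0h_0^{-1}\cap\cN'$. Theorem \ref{thm.A} gives $f$ with $\cK f\subset A$. Hence $\nu(Af^{-1}h_0)\ge\nu(\cK h_0)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.B}]
Measure norms on compact pieces of finitely many analytic charts. Let $\cK$ be the set of $h\in\cN'$ such that $\|h-\id\|_r\le(r!)^2$ for all $r$. It is compact when $\cN'$ is $C^1$-small. For an analytic family, Cauchy's estimates give $\|h_t-\id\|_r\le|t|\,C^{r+1}r!$. So $h_t\in\cK$ for small $t$, and Theorem \ref{thm.A} applies.
\end{proof}

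\section{A remark on flows}\label{sec.remark}

In \cite{Ob}, the centralizer of a flow $X_t$ is called quasi-trivial when each of its elements has the form $q\mapsto X_{\tau(q)}(q)$ with $\tau$ continuous.

Consider the suspension, with roof function $1$, of a map $h\circ f$ from Theorem \ref{thm.A}. Each $g\in\cZ^\infty(h\circ f)$ induces a smooth symmetry of this flow that preserves the fibers over the circle. If this symmetry has the form above, then $\tau$ is integer valued, hence constant, and $g$ is an iterate of $h\circ f$. Since the centralizer is uncountable, none of these flows has quasi-trivial centralizer.

This covers only perturbations of the return map. A general perturbation of the vector field also changes the return time and the time spent in each insertion. We do not control these effects, so the analogue of Corollary \ref{cor.A} for smooth vector fields is not proved here.

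\end{document}
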